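\documentclass[12pt,reqno]{amsart}
\usepackage{times}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bd}{\mathbb{D}}
\newcommand{\cd}{\overline{\mathbb{D}}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\al}{\mathcal{AL}}

\begin{document}

\title{Analytic Campanato Spaces and Their Rearrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an analytic function on the unit disk has the same boundary distribution as a function in $BMOA$. This happens exactly when its Nevanlinna counting function at each distant point $w$ is at most the probability that a boundary value lies within a fixed distance of $w$. The least such distance is comparable to the least $BMOA$ norm. Hyperbolic versions of the inequality single out the pull-back measures of the composition operators that are compact on $BMOA$, and of those that map a Bloch, Hardy or Morrey space into $BMOA$.
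\end{abstract}
\keywords{Analytic Campanato spaces, $BMOA$, rearrangements, Nevanlinna counting function, composition operators}
\subjclass[2020]{Primary 30H35; Secondary 30H10, 30H30, 31A15, 47B33}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

\subsection{Background}\label{s11}
Let $m$ be normalized arc length on the boundary $\bt$ of the unit disk $\bd$. For an arc $I$ write $|I|=m(I)$, and let $f_I$ be the mean of $f$ over $I$. The analytic Campanato space $\al_{p,\eta}$ consists of the functions $f\in H^p$ with
$$
\sup_{I\subseteq\bt}\frac1{|I|^\eta}\int_I|f-f_I|^p\rd m<\infty .
$$
It is the Hardy space for $\eta=0$, a Morrey space for $0<\eta<1$, $BMOA$ for $\eta=1$, and a H\"older space for $1<\eta\le 1+p$. Xiao and Yuan \cite{XY} described these spaces through the maps $\sigma_a(z)=(a-z)/(1-\bar az)$. For $BMOA$ this gives the Garsia seminorm
$$
\|f\|_*=\sup_{a\in\bd}\|f\circ\sigma_a-f(a)\|_2 .
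$$
They also studied the operators $C_\p h=h\circ\p$ between Campanato spaces and the Bloch type spaces $\cb_\alpha$, defined by $\sup(1-|w|^2)^\alpha|h'(w)|<\infty$. Here $\cb=\cb_1$ is the Bloch space. A main tool in their work is the Nevanlinna counting function
$$
N(f,w)=\sum_{f(z)=w}\log\frac1{|z|},\qquad N(f,f(0))=\infty .
$$

Up to a set of capacity zero, $N(f,\cdot)$ carries the same information as the boundary distribution, or pull-back measure,
$$
\mu_f(F)=m\{\zeta\in\bt:\ f(\zeta)\in F\}.
$$
Call $g\in H^1$ a \emph{rearrangement} of $f\in H^1$, and write $g\sim f$, if $\mu_g=\mu_f$. Hardy norms are unchanged by rearrangement, while Campanato norms also depend on where the values are taken. Which distributions, then, belong to Campanato functions, and which pull-back measures belong to their composition operators?

For real functions, Bennett, DeVore and Sharpley \cite{BDS} identified the rearrangement invariant hull of $BMO$ by means of the decreasing rearrangement. That device is not available for analytic functions. The John--Nirenberg inequality gives a necessary condition on the tail of $\mu_f$. Hayman and Pommerenke \cite{HP} and Stegenga \cite{St} found the domains all of whose analytic functions from $\bd$ lie in $BMOA$. Baernstein's criterion \cite{Ba} for $BMOA$ involves all the M\"obius translates $f\circ\sigma_a$, and so do the criteria for composition operators in \cite{Sm2,LNST,XX,XY}. None of these says what a single distribution must satisfy to come from $BMOA$.

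One obstacle is that an analytic function with an exactly prescribed distribution is hard to build. Weak approximation is provided by Bu and Schachermayer \cite{BS} and Poletsky \cite{Po}. Exact constructions for rotation invariant measures are due to Sundberg \cite{Su} and Bishop \cite{Bi}; see \cite{FGLQ,FLZ} for recent work on distributions of inner and Hardy functions. Our problem is to keep a given distribution exactly while controlling the oscillation at every place and scale.

\subsection{Overview}\label{s12}
We use the closed Euclidean and pseudohyperbolic disks
$$
D(w,R)=\{z\in\bc:|z-w|\le R\},\qquad E(w,r)=\{z\in\bd:|\sigma_w(z)|\le r\}.
$$
The answer is always that the counting function at $w$ must be at most the mass of a disk about $w$. Only the disk changes.

\begin{center}
\begin{tabular}{|l|l|}
\hline
Property of some rearrangement & Disk about $w$\\ \hline
$g\in BMOA$ & $D(w,R)$ for some $R$\\ \hline
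$C_\p:\cb\to BMOA$ is bounded & $E(w,r)$ for some $r<1$\\ \hline
$C_\p$ is compact on $BMOA$ & $E(w,r)$ for every $r>0$\\ \hline
$C_\p:\al_{p,\eta}\to BMOA$ is bounded, $\eta<1$ & $E(w,R(1-|w|)^{\frac{1-\eta}p})$ for some $R$\\ \hline
\end{tabular}
\end{center}

\begin{thm}\label{t11}
Let $1<p<\infty$, $0\le\eta<1$ and $\gamma=(1-\eta)/p$. Let $f\in H^1$ and an analytic self-map $\psi$ of $\bd$ be nonconstant, with $f(0)=\psi(0)=0$.

{\rm(i)} $f$ has a rearrangement in $\al_{p,\eta}$ if and only if $f\in H^p$.

{\rm(ii)} $f$ has a rearrangement in $BMOA$ if and only if, for some $R>0$,
\begin{equation}\label{e11}
N(f,w)\le\mu_f\big(D(w,R)\big)\quad\text{whenever } |w|>R,
\end{equation}
and if and only if, for some $R>0$,
\begin{equation}\label{e12}
2N(f,w)\le\sup_{z\in D(w,R)}N(f,z)\quad\text{for all } w\in\bc .
\end{equation}
In each case the infimum of such $R$ is comparable, with absolute constants, to $\inf\{\|g\|_*:\ g\sim f\}$.

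{\rm(iii)} Let $X$ be $\al_{p,\eta}$ or $\cb_{1+\gamma}$. Then $\psi$ has a rearrangement $\p$ with $C_\p:X\to BMOA$ bounded if and only if, for some $R>0$,
\begin{equation}\label{e13}
N(\psi,w)\le\mu_\psi\big(E(w,R(1-|w|)^\gamma)\big)\quad\text{for all $w\in\bd$ near $\bt$}.
\end{equation}

{\rm(iv)} $\psi$ has a rearrangement $\p$ with $C_\p:\cb\to BMOA$ bounded if and only if
\begin{equation}\label{e14}
N(\psi,w)\le\mu_\psi\big(E(w,r)\big)\quad\text{for all $w\in\bd$ near $\bt$}
\end{equation}
holds for some $r\in(0,1)$. It has a rearrangement $\p$ with $C_\p$ compact on $BMOA$ if and only if \eqref{e14} holds for every $r\in(0,1)$.
\end{thm}

Part (i) is a short consequence of known results, and shows that the obstruction first appears at $\eta=1$. The substance of the theorem is the sufficiency in (ii)--(iv). The H\"older range $\eta>1$ is not treated.

Two self-maps are rearrangements of each other exactly when their composition operators give every polynomial the same $H^2$ norm. So (iii) and (iv) classify the operators in question up to isometry on $H^2$. Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza \cite{LLQR} proved that $N(\psi,w)$ is always dominated by the mass of a Carleson window of size comparable to $1-|w|$. Part (iv) identifies the meaning of replacing that window by a hyperbolic disk.

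Necessity is proved in \S\ref{s2} by the maximum principle. Sufficiency comes from one construction, carried out in \S\ref{s3}. We approach $\mu_f$ by a random walk that is stopped at the rate $\Delta N/N$. Beurling's projection theorem shows that the walk stops quickly from every starting point. We convert the walk into a lacunary polynomial and repeat the process, in such a way that only two rounds matter at any one scale. Randomized stopping is a classical idea in the Skorokhod embedding problem (see \cite{Ob}), and the passage from martingales to analytic disks is in the spirit of \cite{BS}. The applications are in \S\ref{s4}.

\medskip
\noindent\emph{Notation.} We write $U\lesssim V$ if $U\le CV$ for a constant $C$. Area measure $\mathrm{d}A$ is normalized by $A(\bd)=1$. The harmonic measure of $\bd$ at $a$ is $P_a$; for $a\in\bt$ it is the point mass $\delta_a$. We put $f_r(z)=f(rz)$, and for a self-map $\p$ and $a\in\bd$ we put $\p_a=\sigma_{\p(a)}\circ\p\circ\sigma_a$.

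\section{Counting functions of Campanato functions}\label{s2}

\subsection{Representation via logarithmic potentials}\label{s21}
For a probability measure $\nu$ on $\bc$ with finite first moment, and a function $F$, let
$$
L_\nu(w)=\int\log|z-w|\rd\nu(z),\qquad M_\delta F(w)=\int_\bt F(w+\delta\zeta)\rd m(\zeta).
$$
Then
\begin{equation}\label{e21}
M_\delta L_\nu(w)=\int\log\max\{|z-w|,\delta\}\rd\nu(z)=L_\nu(w)+\int\log^+\frac{\delta}{|z-w|}\rd\nu(z).
\end{equation}
For a nonconstant $f\in H^1$ with $f(0)=0$ put
$$
L_f=L_{\mu_f},\qquad U_f(w)=L_f(w)-\log|w| .
$$
The function $U_f$ is subharmonic on $\bc\setminus\{0\}$, with Riesz measure $\mu_f$. We recall some classical facts.

\begin{lem}\label{l21}
Let $f$ be analytic and nonconstant on $\bd$, with $f(0)=0$.

{\rm(i)} If $f\in H^1$, then $N(f,\cdot)\le U_f$, with equality outside a set of capacity zero. If $f$ is analytic on $\cd$, then equality holds everywhere and $L_f$ is continuous.

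{\rm(ii)} For $1\le p<\infty$, with both sides possibly infinite,
$$
\|f\|_p^p=\frac{p^2}2\int_\bc|w|^{p-2}N(f,w)\rd A(w).
$$

{\rm(iii)} If $f\in H^1$, then $U_f(w)\le\|f\|_1/|w|$. If $f(\bd)\subseteq\bd$, then $U_f(w)\le\log(1/|w|)$ on $\bd$.
\end{lem}

Here (i) is Jensen's formula combined with Rudin's form \cite{Ru} of Frostman's theorem, and (ii) is the Hardy--Stein identity (see \cite[\S4.1]{XY}). In (iii), the first bound follows from $\log|1-z/w|\le|z|/|w|$, and the second is Littlewood's inequality.

By (i), $U_f(w)=\limsup_{z\to w}N(f,z)$ for $w\ne0$. The mass of a closed disk is an upper semicontinuous function of its center and radius. Hence each of \eqref{e11}, \eqref{e13} and \eqref{e14} is equivalent to the same inequality with $U$ in place of $N$. In particular, \emph{these three conditions depend only on the distribution.}

\subsection{Local inequalities of Littlewood type}\label{s22}

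\begin{lem}\label{l22}
Let $f\in H^1$ be nonconstant. Let $F$ be a closed disk with $w$ in its interior and $f(0)\notin F$, and let $F'$ be a Borel set. If
$$
N(f\circ\sigma_a,w)\le\mu_{f\circ\sigma_a}(F')\quad\text{whenever } f(a)\in\partial F,
$$
then $N(f,w)\le\mu_f(F')$.
\end{lem}

\begin{proof}
The right-hand side of the hypothesis is a nonnegative harmonic function $H(a)$ on $\bd$. The left-hand side is $\sum_i\log(1/|\sigma_a(z_i)|)$, where the $z_i$ are the zeros of $f-w$. A finite partial sum is harmonic on the open set $\{a\in\bd:f(a)\notin F\}$. It tends to zero at $\bt$, and is at most $H$ at the boundary points of this set in $\bd$. By the maximum principle it is at most $H$ at $a=0$.
\end{proof}

\begin{thm}\label{t21}
Let $f\in H^2$ be nonconstant, and let $\p$ be a nonconstant analytic self-map of $\bd$ with $\p(0)=0$.

{\rm(i)} Suppose that $|f(0)-w|>R$, and that $\|f\circ\sigma_a-f(a)\|_2\le R/4$ whenever $|f(a)-w|=R/2$. Then $N(f,w)\le\mu_f(D(w,R))$.

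{\rm(ii)} Suppose that $0<r\le1/2$, $r<|w|<1$, and that $\|\p_a\|_2\le r/12$ whenever $\p(a)\in E(w,1/4)$. Then $N(\p,w)\le\mu_\p(E(w,r))$.

{\rm(iii)} Suppose that $r_1<1$ and $m\{|\p_a|>r_1\}\le1/2$ for all $a\in\bd$. Then there is $r<1$ such that $N(\p,w)\le\mu_\p(E(w,r))$ for $2/3<|w|<1$.
\end{thm}

\begin{proof}
(i) Let $|f(a)-w|=R/2$. Apply Lemma \ref{l21} to $f\circ\sigma_a-f(a)$. The submean value property on the open disk of radius $R/2$ about $w$ gives
$$
N(f\circ\sigma_a,w)\le\frac4{R^2}\int_\bc N(f\circ\sigma_a,z)\rd A(z)=\frac2{R^2}\|f\circ\sigma_a-f(a)\|_2^2\le\frac18 .
$$
Chebyshev's inequality gives $\mu_{f\circ\sigma_a}(D(w,R))\ge3/4$. Now use Lemma \ref{l22}.

(ii) Let $f=\sigma_w\circ\p$. If $|f(a)|=r/2$, then $f\circ\sigma_a=T\circ\p_a$, where $T$ is an automorphism of $\bd$ with $T(0)=f(a)$. Since $|T'|\le3$, we have $\|f\circ\sigma_a-f(a)\|_2\le r/4$. Apply (i) at the point $0$ with $R=r$.

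(iii) Take $F=E(w,2/3)$. Choose $r<1$, depending only on $r_1$, such that $E(z,r_1)\subseteq E(w,r)$ for all $z\in F$. If $\p(a)\in\partial F$, then $\mu_{\p\circ\sigma_a}(E(w,r))\ge1/2$, while Littlewood's inequality gives $N(\p\circ\sigma_a,w)\le\log(3/2)<1/2$. Use Lemma \ref{l22} again.
\end{proof}

\section{Rearrangements with controlled oscillation}\label{s3}

Let $O$ be $\bc$ or $\bd$, and let $\lambda$ be a positive smooth function on $O$. For an analytic map $g:\bd\to O$ and $a\in\bd$ define
$$
Q_g(a)=\frac12\int_\bd\lambda(g)|g'|^2\log\frac1{|\sigma_a|}\rd A=\frac12\int_O\lambda(w)N(g\circ\sigma_a,w)\rd A(w).
$$
Fix a smooth real function $\Phi$ on $O$ with $\Delta\Phi=\lambda$. If $h$ is a polynomial with $h(\cd)\subset O$, then Green's formula gives
\begin{equation}\label{e31}
Q_h(a)=\int_\bt\Phi(h)\rd P_a-\Phi(h(a)).
\end{equation}
Thus $Q_h$ extends continuously to $\cd$ and vanishes on $\bt$. This section proves the following result.

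\begin{thm}\label{t31}
Let $f\in H^1$ be nonconstant, with $f(0)=0$ and $f(\bd)\subseteq O$. Let $0<s<1$ and $c,\Lambda,r_0>0$, with $D(0,r_0)\subset O$. Suppose that for each $w\in O$ with $|w|\ge r_0$ there is a M\"obius transformation $\tau_w$, depending continuously on $w$, such that $\tau_w(0)=w$, $\tau_w(\cd)\subset O\setminus\{0\}$, and
\begin{gather}
\lambda(\tau_w)|\tau_w'|^2\le\Lambda\quad\text{on }\bd,\label{e32}\\
\int_\bt U_f(\tau_w(s\zeta))\rd m(\zeta)\ge(1+2c)U_f(w).\label{e33}
\end{gather}
Then there is $g\sim f$ with $g(\bd)\subseteq O$ and $Q_g\le4C_0+9$ on $\bd$, where
$$
C_0=\frac{\Lambda+r_0^2\max_{D(0,r_0)}\lambda}{4\vartheta},\qquad
\vartheta=\frac{c_0}2\min\{1,c\},\qquad c_0=\frac2\pi\arcsin\frac{1-s}{1+s}.
$$
\end{thm}

\subsection{Minorants and a barrier}\label{s31}
Put $\Omega=f(\bd)$ and $u=\lim_{r\to1}L_{f_r}$. The limit is increasing, so $u$ is lower semicontinuous, and $u(w)=\log|w|+N(f,w)$ for $w\ne0$.

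A \emph{minorant} is a continuous subharmonic function $L:\bc\to\mathbb R$ such that
$$
\begin{cases}
L(w)\ge\log|w| & \text{on } \bc;\\
L(w)=\log|w| & \text{outside a compact subset of }\Omega;\\
L<u & \text{on }\Omega .
\end{cases}
$$
By the Riesz decomposition, $L$ is the potential of a probability measure carried by that compact set. We use three simple facts.
\begin{itemize}
\item Each $L_{f_r}$ is a minorant. Indeed, $L_{f_r}(w)$ increases strictly with $r$ once $f-w$ has a zero in $r\bd$.
\item The maximum of two minorants is a minorant.
\item If $L$ is a minorant and $k$ is a radial probability measure with sufficiently small support, then $k*L\ge L$ is a minorant. This holds because $u-L$ has a positive lower bound on each compact subset of $\Omega$.
\end{itemize}

Call a nonconstant polynomial $h$ \emph{admissible} if $h(0)=0$, $h(\cd)\subset\Omega$ and $L_h<u$ on $\Omega$. Then $L_h$ is a minorant. For small $\e>0$ the polynomial $\e z$ is admissible.

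\begin{lem}\label{l31}
Let $K\subset\Omega$ be compact, and let $h_j$ be nonconstant polynomials with $h_j(0)=0$ and $h_j(\cd)\subseteq K$. If $\mu_{h_j}\to\nu$ weakly and $L_\nu$ is a minorant, then $h_j$ is admissible for all large $j$.
\end{lem}

\begin{proof}
Choose $\delta>0$ with $M_\delta L_\nu<u$ on $K$. By \eqref{e21}, $L_{h_j}\le M_\delta L_{h_j}$, and $M_\delta L_{h_j}\to M_\delta L_\nu$ uniformly on $K$. Hence $L_{h_j}<u$ on $K$ for large $j$. On $\Omega\setminus K$ we have $L_{h_j}(w)=\log|w|<u(w)$.
\end{proof}

The next lemma is the only place where \eqref{e32} and \eqref{e33} are used. We need Beurling's projection theorem \cite[Chapter 3]{Ah} in the following form. \emph{If a compact set $F\subset\cd\setminus\{0\}$ meets every circle $|z|=\rho$ with $s\le\rho\le1$, then the harmonic measure of $F$ in $\bd\setminus F$ at $0$ is at least $c_0$.}

\begin{lem}\label{l32}
Let $t>0$ and $0<r<1$. There is a smooth minorant $L\ge L_{f_r}$ with the following property. Put $V(w)=L(w)-\log|w|$. Then there are an open set $G\Subset\Omega$ containing the compact set $\{V\ge2t\}$, with $V>t$ on $G$, a smooth function $\chi:\bc\to[0,1]$ vanishing near $0$, and a smooth function $v$ on $G$, such that
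$$
0\le v\le C_0,\qquad \Delta v=\kappa v-\lambda,\qquad\text{where }\ \kappa=\frac{\chi\,\Delta L}{V}.
$$
\end{lem}

\begin{proof}
The set $T=\{w\in O:|w|\ge r_0,\ U_f(w)\ge t\}$ is compact by Lemma \ref{l21}(iii). Consider the sets
$$
\Big\{w\in T:\ \int_\bt N(f_\rho,\tau_w(s\zeta))\rd m(\zeta)>(1+c)U_f(w)\Big\},\qquad 0<\rho<1 .
$$
They are relatively open and increase with $\rho$. A set of capacity zero has zero length, so by \eqref{e33} and monotone convergence they cover $T$. Hence one of them, with $\rho\ge r$, is all of $T$. Let $L\ge L_{f_\rho}$ be a smooth minorant obtained by radial convolution. Since $0\le V\le U_f$,
\begin{equation}\label{e34}
\int_\bt V(\tau_w(s\zeta))\rd m(\zeta)\ge(1+c)V(w)\qquad(w\in T).
\end{equation}

Let $G=\{V>t'\}$, where $t'\in(t,2t)$ is a regular value of $V$. This is a smoothly bounded open set containing $0$. Choose $\chi$ equal to $1$ on the compact set $\bigcup_{w\in T}\tau_w(\cd)$, which omits $0$. Then $\kappa$ is smooth and nonnegative on $\overline G$. Let $v\in C^\infty(\overline G)$ solve
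$$
-\Delta v+\kappa v=\lambda\ \text{ in } G,\qquad v=0\ \text{ on }\partial G .
$$
Then $v\ge0$. It remains to bound $b=\max v$.

Fix $w\in G$ with $|w|\ge r_0$, so that $w\in T$. Put
$$
\tilde V=V\circ\tau_w,\qquad \tilde v=v\circ\tau_w,\qquad \tilde G=\bd\cap\tau_w^{-1}(G),\qquad M=\max_{|z|=s}\tilde V .
$$
The function $\tilde V$ is nonnegative and subharmonic near $\cd$. With $\mathcal L=-\Delta+\kappa(\tau_w)|\tau_w'|^2$ we have $\mathcal L\tilde V=0$ and $\mathcal L\tilde v\le\Lambda$ on $\tilde G$.

Suppose that $Y\subseteq\bd$ is an open set containing $0$, and that $H:Y\to[0,1]$ is harmonic with $\limsup(H-\tilde V/M)\le0$ at each point of $\partial Y$. The function
$$
\Psi=b\Big(1-H+\frac{\tilde V}M\Big)+\frac\Lambda4(1-|z|^2)
$$
is nonnegative, satisfies $\mathcal L\Psi\ge\Lambda$ on $Y\cap\tilde G$, and has lower limit at least $b$ on $\partial Y$. Also $\tilde v$ vanishes on $Y\cap\partial\tilde G$. The maximum principle on $Y\cap\tilde G$ gives $\tilde v\le\Psi$. In particular,
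\begin{equation}\label{e35}
v(w)\le b\Big(1-H(0)+\frac{V(w)}M\Big)+\frac\Lambda4 .
\end{equation}
We choose $Y$ and $H$ according to the size of $M$.

\emph{Case 1}: $M\ge2V(w)/c_0$. The compact set $F=\{z\in\cd:\tilde V(z)\ge M\}$ omits $0$. By subharmonicity it meets every circle $|z|=\rho$ with $s\le\rho\le1$. Take $Y=\bd\setminus F$, and let $H$ be the harmonic measure of $F$. Beurling's theorem gives $H(0)-V(w)/M\ge c_0/2$.

\emph{Case 2}: $M<2V(w)/c_0$. Take $Y=s\bd$, and let $H$ be the harmonic function with boundary values $\tilde V/M$. By \eqref{e34}, $H(0)-V(w)/M\ge cV(w)/M\ge cc_0/2$.

In both cases \eqref{e35} gives $v(w)\le(1-\vartheta)b+\Lambda/4$. Finally, with $\lambda_0=\max_{D(0,r_0)}\lambda$, the function $v(z)-\lambda_0(r_0^2-|z|^2)/4$ is subharmonic on $G\cap\{|z|<r_0\}$. Therefore
$$
b\le(1-\vartheta)b+\frac{\Lambda+\lambda_0r_0^2}4,
$$
that is, $b\le C_0$.
\end{proof}

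\subsection{Random walks and lacunary polynomials}\label{s32}
Let $h$ be a polynomial with $h(0)=0$, and let $d_k:\bt^k\to[0,\e]$ be continuous for $1\le k\le n$. On $\bt^{n+1}$, with Haar measure, define
\begin{equation}\label{e36}
X_k=h(\zeta_0)+\sum_{i=1}^kd_i(\zeta_0,\dots,\zeta_{i-1})\,\zeta_i\qquad(0\le k\le n).
\end{equation}
Write $\mathbf E_k$ for integration in the variables $\zeta_{k+1},\dots,\zeta_n$.

\begin{lem}\label{l33}
Let $K\subset O$ be a compact set whose interior contains $h(\cd)$ and all the disks $D(X_{k-1},d_k)$. Suppose that $|\Phi(x)-\Phi(y)|\le1$ for $x,y\in K$ with $|x-y|\le2\e$, and that, for a constant $B\ge0$,
$$
\mathbf E_k\Phi(X_n)\le\Phi(X_k)+B\quad\text{everywhere, for } 0\le k\le n .
$$
Then there are polynomials $h_j$ with $h_j(0)=0$ and $h_j(\cd)\subseteq K$, such that $h_j\to h$ locally uniformly in $\bd$, $\mu_{h_j}$ converges weakly to the law of $X_n$, and $Q_{h_j}\le Q_h+B+2$ on $\bd$.
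\end{lem}

\begin{proof}
Fej\'er means of the $d_k$ converge uniformly, and those of high order satisfy the hypotheses with $B+1/2$ in place of $B$. By a diagonal argument it is therefore enough to treat trigonometric polynomials $d_k$, and to obtain the last inequality with $B+3/2$ in place of $B+2$. Put
$$
h_j(\xi)=X_n(\xi,\xi^j,\xi^{j^2},\dots,\xi^{j^n})\qquad(\xi\in\bt).
$$
The $i$-th summand in \eqref{e36} produces a bounded number of monomials with bounded coefficients and exponents $j^i+O(j^{i-1})$. So for large $j$, $h_j$ is an analytic polynomial with $h_j(0)=0$, and $h_j\to h$ locally uniformly.

Take any points $a_j\in\cd$, along any sequence of indices $j\to\infty$. Let $\pi_j$ be the image of $P_{a_j}$ under $\xi\mapsto(\xi,\xi^j,\dots,\xi^{j^n})$. Pass to a subsequence on which the limits $\omega_i=\lim a_j^{\,j^i}$ exist and, for some $k\in\{0,\dots,n\}$,
$$
j^i(1-|a_j|)\to0\quad(i<k),\qquad j^i(1-|a_j|)\to\infty\quad(k<i\le n).
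$$
We claim that, weakly,
\begin{equation}\label{e37}
\pi_j\to\delta_{\omega_0}\otimes\dots\otimes\delta_{\omega_{k-1}}\otimes P_{\omega_k}\otimes m\otimes\dots\otimes m .
\end{equation}
Indeed, the integral of $\prod\zeta_i^{l_i}$ against $\pi_j$ is $|a_j|^{|l|}e^{\sqrt{-1}\,l\arg a_j}$, where $l=\sum l_ij^i$. If $l_i\ne0$ for some $i>k$, this tends to $0$. Otherwise $|l|=|l_k|j^k+O(j^{k-1})$, with no error term when $k=0$, and the limit is $\prod_{i<k}\omega_i^{l_i}\int\zeta^{l_k}\rd P_{\omega_k}$. This proves \eqref{e37}. The choice $a_j=0$ shows that $\mu_{h_j}$ converges to the law of $X_n$.

Since $\mathbf E_kX_n=X_k$, \eqref{e37} gives
$$
h_j(a_j)=\int X_n\rd\pi_j\to x:=
\begin{cases}
h(\omega_0),&k=0;\\
X_{k-1}+d_k\,\omega_k,&k\ge1,
\end{cases}
$$
where $X_{k-1}$ and $d_k$ are evaluated at $(\omega_0,\dots,\omega_{k-1})$. The point $x$ is interior to $K$. As the $a_j$ were arbitrary, $h_j(\cd)\subseteq K$ for all large $j$. Now \eqref{e31} and \eqref{e37} yield
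$$
\lim Q_{h_j}(a_j)\le B+\int_\bt\Phi\big(X_k(\omega_0,\dots,\omega_{k-1},\zeta)\big)\rd P_{\omega_k}(\zeta)-\Phi(x).
$$
For $k=0$ the right-hand side is $B+\lim Q_h(a_j)$. For $k\ge1$ it is at most $B+1$. Since $Q_h\ge0$, we conclude that $\limsup_j\sup_{\bd}(Q_{h_j}-Q_h)\le B+1$.
\end{proof}

Put
$$
S=Q_f(0)=\frac12\int_O\lambda(w)N(f,w)\rd A(w).
$$
The next lemma brings an admissible polynomial as close to this value as we like, at a cost that is independent of the accuracy.

\begin{lem}\label{l34}
Let $h$ be admissible and $S'<S$. There are admissible polynomials $h_j$, converging to $h$ locally uniformly in $\bd$, such that
$$
Q_{h_j}(0)>S'\qquad\text{and}\qquad Q_{h_j}\le Q_h+2C_0+3\ \text{ on }\bd .
$$
\end{lem}

\begin{proof}
Choose $r<1$ and $t>0$ with
\begin{equation}\label{e38}
\frac12\int_O\lambda(w)\big(N(f_r,w)-2t\big)^+\rd A(w)>S',
\end{equation}
and take $L,V,G,\chi,\kappa,v$ from Lemma \ref{l32}. Extend $v$ by zero off $G$. Put
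$$
L'=\max\{L_h,L-2t\},\qquad W=L'-L_h,\qquad K_0=h(\cd)\cup\{V\ge2t\}.
$$
Then $L'$ is a minorant, so $L'=L_{\nu'}$ for a probability measure $\nu'$. Also $0\le W\le(V-2t)^+$. Fix a compact neighborhood $K\subset\Omega$ of $K_0$. Below, $\e>0$ is small in terms of all these objects.

\emph{Step 1: a walk with known final distribution.} Put
$$
\alpha=M_\e L_h-L_h,\qquad\beta=M_\e L'-L',\qquad \mathrm{d}k_\e=\frac2{\e^2}\log^+\frac\e{|z|}\rd A(z).
$$
The functions $\alpha$ and $\beta$ are continuous, nonnegative and compactly supported, and $k_\e$ is a radial probability measure. By \eqref{e21}, $2\e^{-2}\alpha$ and $2\e^{-2}\beta$ are the densities of $k_\e*\mu_h$ and of $\nu:=k_\e*\nu'$. For small $\e$, $L_\nu=k_\e*L'$ is a minorant. By the definitions,
\begin{equation}\label{e39}
\alpha+M_\e W=\beta+W .
\end{equation}
Let $q=W/(W+\beta)$ where $W>0$, and $q=0$ elsewhere. This function is lower semicontinuous.

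Start a walk with distribution $k_\e*\mu_h$. When it is at $x$, let it take a step $\e\zeta$, with $\zeta$ uniform on $\bt$, with probability $q(x)$. Otherwise let it stop forever. Let $2\e^{-2}\alpha_i$ be the density of its position on the event that it has taken $i$ steps. Then $\alpha_0=\alpha$ and $\alpha_{i+1}=M_\e(q\alpha_i)$. Since $q(\beta+W)=W$, induction and \eqref{e39} give
$$
\sum_i\alpha_i\le\beta+W .
$$
Thus the walk stops almost surely. Its final position has density
$$
2\e^{-2}(1-q)\sum_i\alpha_i\le2\e^{-2}\beta .
$$
Both sides have integral $1$, so the final distribution is exactly $\nu$.

\emph{Step 2: the cost of a step.} We claim that if $\e$ is small, $W(x)>0$ and $0<\delta\le\e$, then
\begin{equation}\label{e310}
M_\delta\Phi(x)-\Phi(x)+2M_\delta v(x)\le\frac{2v(x)}{q(x)} .
\end{equation}
We have $L'\ge L-2t$, with equality at $x$. Hence $\beta(x)\ge M_\e L(x)-L(x)\ge M_\delta L(x)-L(x)\ge0$. Since $W\le V$,
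$$
\frac1{q(x)}=1+\frac{\beta(x)}{W(x)}\ge1+\frac{\chi(x)}{V(x)}\big(M_\delta L(x)-L(x)\big)=1+\frac{\delta^2}4\kappa(x)+o(\delta^2).
$$
On the other hand, as $\Delta\Phi=\lambda$ and $\Delta v=\kappa v-\lambda$, the left-hand side of \eqref{e310} equals
$$
2v(x)\Big(1+\frac{\delta^2}4\kappa(x)\Big)-\frac{\delta^2}4\lambda(x)+o(\delta^2).
$$
The errors are uniform on the compact set $\{V\ge2t\}\subset G$, where $\lambda$ has a positive lower bound. This proves \eqref{e310}. Fix such an $\e$, also so small that the closed $\e$-neighborhood of $K_0$ is interior to $K$, and that $\Phi$ satisfies the continuity condition of Lemma \ref{l33} on $K$.

\emph{Step 3: a continuous model of the walk.} The set
$$
\Gamma=\{(x,y)\in\bc\times[0,1]:\ y<q(x)\}
$$
is relatively open. For $l\ge1$ put $\phi_l=\min\{1,\,l\cdot\mathrm{dist}(\cdot,\Gamma^c)\}$, the complement being taken in $\bc\times[0,1]$. Then $\phi_l$ is continuous and vanishes off $\Gamma$. At each point it equals the indicator of $\Gamma$ for all large $l$.

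The variables $y_i=|\arg\zeta_{2i+1}|/\pi$, with $|\arg|\le\pi$, are continuous and uniformly distributed on $[0,1]$. Choose a continuous increasing function $\varsigma:[0,1]\to[0,\e]$ such that $\varsigma(y_0)\zeta_2$ has law $k_\e$. Fix $J$. Put $e_0=1$, $Y_0=h(\zeta_0)+\varsigma(y_0)\zeta_2$, and
$$
e_i=e_{i-1}\,\phi_l(Y_{i-1},y_i),\qquad Y_i=Y_{i-1}+\e e_i\zeta_{2i+2}\qquad(1\le i\le J).
$$
This has the form \eqref{e36}, with $n=2J+2$, $Y_i=X_{2i+2}$, and $d_k=0$ for odd $k$. Nonzero steps start only from points of $K_0$, so all the disks $D(X_{k-1},d_k)$ are interior to $K$.

We check that
$$
Z_i=\Phi(Y_i)+2v(Y_i)\mathbf 1_{\{e_i>0\}}
$$
satisfies $\mathbf E_{2i}Z_i\le Z_{i-1}$. If $e_{i-1}=0$, then $Z_i=Z_{i-1}$. Let $e_{i-1}>0$ and $Y_{i-1}=x$. For those $y_i$ with $e_i=0$ we have $Z_i=\Phi(x)$. The remaining $y_i$ form a set of measure at most $q(x)$. For each of them, \eqref{e310} with $\delta=\e e_i$ bounds the mean of $Z_i$ in $\zeta_{2i+2}$ by $\Phi(x)+2v(x)/q(x)$. So $\mathbf E_{2i}Z_i\le\Phi(x)+2v(x)=Z_{i-1}$.

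As $0\le v\le C_0$, it follows that
$$
\mathbf E_k\Phi(X_n)\le\Phi(X_k)+2C_0\quad\text{for even } k\ge2 .
$$
For any other $k$, the next even index $k'\ge2$ has $|X_{k'}-X_k|\le\e$. Therefore Lemma \ref{l33} applies with $B=2C_0+1$.

\emph{Step 4: conclusion.} For fixed $J$, as $l\to\infty$, $Y_J$ converges pointwise to the position at time $J$ of the walk of Step 1. As $J\to\infty$, the law of that position converges to $\nu$. Lemma \ref{l33} and a diagonal choice now give polynomials $h_j$ with
$$
h_j(0)=0,\qquad h_j(\cd)\subseteq K,\qquad\mu_{h_j}\to\nu,\qquad Q_{h_j}\le Q_h+2C_0+3,
$$
and $h_j\to h$ locally uniformly. By Lemma \ref{l31} they are admissible for large $j$. Finally,
$$
Q_{h_j}(0)\to\int\Phi\rd\nu-\Phi(0)=\frac12\int_O\lambda(w)\big(L_\nu(w)-\log|w|\big)\rd A(w).
$$
This limit exceeds $S'$ by \eqref{e38}, because $L_\nu(w)\ge L'(w)\ge\max\{\log|w|,L_{f_r}(w)-2t\}$.
\end{proof}

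\subsection{Passage to the limit}\label{s33}

\begin{proof}[Proof of Theorem \ref{t31}]
Put $B=2C_0+3$. Take an admissible $h_0(z)=\e z$ with $Q_{h_0}\le1$ on $\bd$. Lemma \ref{l34} applied to $h_0$ shows that $S\le1+B<\infty$. Write
$$
\mathrm d\omega_g=\tfrac12\lambda(g)|g'|^2\rd A,\qquad \mathcal G(a,z)=\log\frac1{|\sigma_a(z)|},
$$
so that $Q_g(a)=\int\mathcal G(a,z)\rd\omega_g(z)$.

Locally uniform convergence of analytic functions on $\bd$ is given by a complete metric. We choose admissible polynomials $h_n$ and nested closed balls $\mathcal N_n$ in this metric, centered at $h_n$, with radii tending to zero. Let $\mathcal N_0$ contain no constant function, and let $\rho_0=0$.

Suppose that $h_n$ and $\mathcal N_n$ have been chosen. If $n\ge1$, choose $\rho_n<1$ with $\rho_n>\max\{\rho_{n-1},1-1/n\}$ and
\begin{equation}\label{e311}
Q_{h_n}(a)\le1\qquad(|a|\ge\rho_n).
\end{equation}
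This inequality also holds for $n=0$. Choose $A_n\ge n+1$ such that
\begin{equation}\label{e312}
\mathcal G(a,z)\le A_n\,\mathcal G(0,z)\qquad\Big(|a|\le\rho_n,\ \ |z|\ge\frac{1+\rho_n}2\Big).
\end{equation}
By Lemma \ref{l34} there is an admissible $h_{n+1}$ in the interior of $\mathcal N_n$ with
$$
Q_{h_{n+1}}\le Q_{h_n}+B,\qquad Q_{h_{n+1}}(0)>S-\frac1{A_n}.
$$
For some $s_n\in((1+\rho_n)/2,1)$, the function $g=h_{n+1}$ satisfies
\begin{align}
\int_{|z|\le s_n}\mathcal G(0,z)\rd\omega_g(z)&>S-\frac1{A_n},\label{e313}\\
\int_{|z|\le s_n}\mathcal G(a,z)\rd\omega_g(z)&\le Q_{h_{n+1}}(a)+1\qquad(a\in\bd).\label{e314}
\end{align}
Both inequalities persist for $g$ near $h_{n+1}$, since $\int_\bd\mathcal G(a,z)\rd A(z)\le1/2$. Choose $\mathcal N_{n+1}\subset\mathcal N_n$ so small that they hold throughout it.

Let $g=\lim h_n$. It is nonconstant, $g(0)=0$, and it satisfies \eqref{e313} and \eqref{e314} for every $n$. By Hurwitz's theorem and admissibility, $g(\bd)\subseteq\Omega$ and
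$$
N(g,w)\le\liminf_{n\to\infty}N(h_n,w)\le N(f,w).
$$
Thus $Q_g(0)\le S$, and \eqref{e313} forces $Q_g(0)=S$. Since $\lambda>0$, we get $N(g,\cdot)=N(f,\cdot)$ almost everywhere. By Lemma \ref{l21}, $g\in H^1$ and $L_g=L_f$ almost everywhere. Taking Laplacians gives $\mu_g=\mu_f$.

Now let $n\ge1$ and $\rho_{n-1}\le|a|\le\rho_n$. By \eqref{e312}, \eqref{e313} and $Q_g(0)=S$, the region $|z|>s_n$ contributes at most $1$ to $Q_g(a)$. Hence, by \eqref{e314} and \eqref{e311},
$$
Q_g(a)\le Q_{h_{n+1}}(a)+2\le Q_{h_{n-1}}(a)+2B+2\le2B+3=4C_0+9 .
$$
These annuli cover $\bd$, and the theorem follows.
\end{proof}

\section{Rearrangements for Campanato spaces and their compositions}\label{s4}

\subsection{Morrey spaces and $BMOA$}\label{s41}

\begin{proof}[Proof of Theorem \ref{t11}{\rm(i)}]
Necessity is clear, since $H^1\cap L^p=H^p$. For sufficiency we use the theorem of Smith \cite{Sm1} and of Aleksandrov, Anderson and Nicolau \cite{AAN} that there is an inner function $\Theta$ with
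$$
\frac{(1-|z|^2)|\Theta'(z)|}{1-|\Theta(z)|^2}\to0\quad\text{as } |z|\to1 .
$$
After composing with an automorphism we may assume $\Theta(0)=0$. Integration along radii gives $1-|\Theta(a)|\gtrsim(1-|a|)^{1-\eta}$.

By L\"owner's lemma, $g=f\circ\Theta$ is a rearrangement of $f$. For an arc $I$ with center $\xi$, put $a=(1-|I|)\xi$. Littlewood's subordination theorem gives
$$
\int_I|g|^p\rd m\lesssim|I|\,\|f\circ\Theta\circ\sigma_a\|_p^p\le\frac{2|I|}{1-|\Theta(a)|}\|f\|_p^p\lesssim|I|^\eta\|f\|_p^p .
$$
Hence $g\in\al_{p,\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t11}{\rm(ii)}]
Let $g\sim f$ belong to $BMOA$. By Theorem \ref{t21}(i), $g$ satisfies \eqref{e11} with $R=4\|g\|_*$. This condition depends only on the distribution, so $f$ satisfies it too.

Next assume \eqref{e11}. For $|w|>eR$, \eqref{e21} gives
$$
M_{eR}U_f(w)\ge U_f(w)+\mu_f(D(w,R))\ge2N(f,w).
$$
Since $U_f=N(f,\cdot)$ almost everywhere on each circle, \eqref{e12} holds at $w$ with radius $eR$. For $|w|\le eR$ it holds because $N(f,0)=\infty$.

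Finally assume \eqref{e12}. Taking upper limits gives $2U_f(w)\le\sup_{D(w,2R)}U_f$. If $|w|>14R$, then $U_f$ is dominated on $D(w,14R)$ by its Poisson integral. Harnack's inequality then gives
$$
\sup_{D(w,2R)}U_f\le\tfrac43M_{14R}U_f(w),\qquad\text{so}\qquad M_{14R}U_f(w)\ge\tfrac32U_f(w).
$$
Apply Theorem \ref{t31} with
$$
O=\bc,\quad\lambda=\frac4{R^2},\quad\tau_w(z)=w+28Rz,\quad s=\frac12,\quad c=\frac14,\quad r_0=29R .
$$
Then $\Lambda=4\cdot28^2$, and $C_0$ is an absolute constant. By Lemma \ref{l21}(ii),
$$
Q_g(a)=R^{-2}\|g\circ\sigma_a-g(a)\|_2^2 .
$$
So we obtain $g\sim f$ with $\|g\|_*\le(4C_0+9)^{1/2}R$. The three implications also prove the comparability of the three infima.
\end{proof}

\begin{rem}\label{r41}
\rm Condition \eqref{e11} does not force $f$ itself to be in $BMOA$, or even in $\cb$. The gap series $f(z)=\sum_{k\ge1}z^{2^k}/k$ lies in $BMOA$, and it maps $\bd$ onto $\bc$ by Murai's theorem \cite{Mu}. Run the construction of \S\ref{s33} for this $f$, giving up the upper bound on $Q$. As soon as $h_n$ has been selected, replace it by
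$$
h_n(z)+nz\Big(\frac{1+z}2\Big)^j
$$
with $j$ large. This polynomial is admissible by Lemma \ref{l31}, and it and its distribution are as close as we like to $h_n$ and $\mu_{h_n}$. Its derivative at $z=1-1/j$ has modulus at least $nj/4$. Taking $\mathcal N_n$ small preserves half of this bound. The limit is a rearrangement of $f$ that is not a Bloch function.
\end{rem}

\subsection{Actions into $BMOA$}\label{s42}
The sufficiency in Theorem \ref{t11}(iii) and (iv) follows from one statement with a variable radius.

\begin{thm}\label{t41}
Let $r:\bd\to(0,1)$ be smooth with $\sup r<1$. Assume that for each $s<1$ the ratio $r(w)/r(z)$ is bounded for $w\in\bd$, $z\in E(w,s)$. Let $\psi$ be a nonconstant analytic self-map of $\bd$ with $\psi(0)=0$ and
$$
N(\psi,w)\le\mu_\psi\big(E(w,r(w))\big)\quad\text{for all $w\in\bd$ near $\bt$}.
$$
Then there is a self-map $\p\sim\psi$ such that, for all analytic $h$ on $\bd$,
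\begin{equation}\label{e41}
\|h\circ\p\|_*\lesssim\sup_{w\in\bd}r(w)(1-|w|^2)|h'(w)| .
\end{equation}
\end{thm}

\begin{proof}
As in \S\ref{s21}, the hypothesis holds with $U_\psi$ in place of $N(\psi,\cdot)$. Put $s=(\sup r)^{1/3}$, and choose $r_0\in(s,1)$ so that it holds for $r_0\le|w|<1$. Let
$$
O=\bd,\qquad\lambda(w)=\frac1{r(w)^2(1-|w|^2)^2},\qquad\tau_w(z)=\sigma_w\Big(\frac{r(w)z}{s^2}\Big).
$$
Then $\tau_w(\cd)\subseteq E(w,s)$, which omits $0$, and
$$
\lambda(\tau_w(z))|\tau_w'(z)|^2\le\frac{r(w)^2}{r(\tau_w(z))^2\,s^4(1-s^2)^2}
$$
is bounded. Also $\tau_w(s^2\cd)=E(w,r(w))$. Jensen's formula for the subharmonic function $U_\psi\circ\tau_w$ gives
$$
\int_\bt U_\psi(\tau_w(s\zeta))\rd m(\zeta)\ge U_\psi(w)+\mu_\psi\big(E(w,r(w))\big)\log\frac1s\ge\Big(1+\log\frac1s\Big)U_\psi(w).
$$
Theorem \ref{t31} therefore provides a self-map $\p\sim\psi$ with $Q_\p$ bounded. By the Littlewood--Paley identity,
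$$
\|h\circ\p\circ\sigma_a-h(\p(a))\|_2^2=2\int_\bd|h'(\p)|^2|\p'|^2\log\frac1{|\sigma_a|}\rd A\le4Q_\p(a)\sup_\bd\frac{|h'|^2}\lambda,
$$
which is \eqref{e41}.
\end{proof}

For necessity we use the test functions $\sigma_b-b$, as in \cite{Sm2,XY}. They satisfy
\begin{equation}\label{e42}
\|\p_a\|_2\le\|(\sigma_b-b)\circ\p\|_*\qquad\text{for } b=\p(a).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t11}{\rm(iii)}]
Recall that $\al_{p,\eta}$ embeds continuously in $\cb_{1+\gamma}$. This is \cite[Theorem 1(ii)]{XY} for $\eta>0$, and is classical for $\eta=0$.

Assume \eqref{e13}. Theorem \ref{t41} applies with $r=x/(1+x)$, where $x=2R(1-|w|^2)^\gamma$. By \eqref{e41}, $C_\p$ is bounded from $\cb_{1+\gamma}$, and hence from $\al_{p,\eta}$, into $BMOA$.

Conversely, let $\p\sim\psi$ and let $C_\p:X\to BMOA$ be bounded. Put $h_b=(1-|b|^2)^{-\gamma}(\sigma_b-b)$. On $\bt$ we have $|h_b(\zeta)|=(1-|b|^2)^{1-\gamma}/|1-\bar b\zeta|$, so
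$$
\int_I|h_b|^p\rd m\lesssim(1-|b|)^{\eta-1}\min\{|I|,1-|b|\}\le|I|^\eta .
$$
Thus the $h_b$ are bounded in $X$. By \eqref{e42}, $\|\p_a\|_2\lesssim(1-|\p(a)|)^\gamma$. When $\p(a)\in E(w,1/4)$, this is at most a constant times $(1-|w|)^\gamma$. Theorem \ref{t21}(ii) now gives \eqref{e13} for $\p$ with a large $R$, and hence for $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t11}{\rm(iv)}]
If \eqref{e14} holds for some $r$, Theorem \ref{t41} with this constant radius gives $\p\sim\psi$ with $C_\p:\cb\to BMOA$ bounded.

Conversely, let $\p\sim\psi$ have this property. The polynomials $h(z)=\sum_{k=1}^n\pm z^{2^k}$ have uniformly bounded Bloch seminorms, and this seminorm is M\"obius invariant. Hence
$$
\|h\circ\p_a\|_2\le\|(h\circ\sigma_{\p(a)})\circ\p\|_*\lesssim1 .
$$
Squaring, averaging over the signs and letting $n\to\infty$, we get
$$
\sup_{a\in\bd}\int_\bt\sum_{k\ge1}|\p_a|^{2^{k+1}}\rd m<\infty .
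$$
The sum tends to infinity as $|\p_a|\to1$. By Chebyshev's inequality the hypothesis of Theorem \ref{t21}(iii) holds, and \eqref{e14} follows.

Now suppose that \eqref{e14} holds for every $r$. Choose radii $\rho_k\uparrow1$, at hyperbolic distance at least $1$ from each other, such that the inequality holds with radius $2^{-k}$ for $|w|\ge\rho_k$. Take a smooth radial function $r:\bd\to(0,1/2]$ with
$$
2^{-k}\le r(w)\le2^{1-k}\qquad(\rho_k\le|w|\le\rho_{k+1},\ k\ge2).
$$
Theorem \ref{t41} applies and gives $\p\sim\psi$. If $h_j$ is bounded in $\cb$ and tends to zero locally uniformly, then $\|h_j\circ\p\|_*\to0$ by \eqref{e41}, because $r(w)\to0$ at $\bt$. By Montel's theorem, $C_\p:\cb\to BMOA$ is compact. In particular $C_\p$ is compact on $BMOA$.

Conversely, let $\p\sim\psi$ and let $C_\p$ be compact on $BMOA$. The functions $\sigma_b-b$ are bounded in $BMOA$ and tend to zero locally uniformly as $|b|\to1$. By compactness and \eqref{e42}, $\|\p_a\|_2\to0$ as $|\p(a)|\to1$. Theorem \ref{t21}(ii) gives \eqref{e14} for every $r\le1/2$, and so for every $r<1$.
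\end{proof}

\begin{rem}\label{r42}
\rm (i) For Morrey targets no condition beyond the Hardy space one is needed. If $C_\psi$ maps a space $X$ boundedly into $H^p$, then the proof of Theorem \ref{t11}(i) shows that $C_{\psi\circ\Theta}$ maps $X$ boundedly into $\al_{p,\eta}$ for every $\eta<1$.

(ii) Bishop \cite{Bi} constructed a self-map $\psi$ with $\psi(0)=0$ whose distribution is normalized area measure on $\bd$. Thus $C_\psi$ embeds the Bergman space isometrically in $H^2$. As $|w|\to1$,
$$
\frac{U_\psi(w)}{(1-|w|^2)^2}\to\frac14,\qquad\frac{\mu_\psi(E(w,r))}{(1-|w|^2)^2}\to\frac{r^2}{(1-r^2)^2}.
$$
So \eqref{e14} holds for $r=1/2$ and fails for small $r$. By Theorem \ref{t11}(iv), such an isometric embedding can be chosen to map $\cb$ boundedly into $BMOA$, but it can never be compact on $BMOA$.
\end{rem}

\end{document}
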